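\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}

\title[Shifted convolution sums in mean square]{A short proof of the mean-square bound for shifted convolution sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nordentoft, Petridis and Risager proved that the shifted convolution sums of a holomorphic Hecke eigenform have square-root cancellation in mean square. We derive their theorem from Plancherel's formula and the spectral theorem, without an explicit formula, a trace formula or a large sieve. A small change to the argument improves the dependence on the shift.
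\end{abstract}

\maketitle

\section{Introduction}

Many counting problems lead to a correlation
\[
 \sum_{n\le X}\lambda(n)\lambda(n+h)
\]
of the Fourier coefficients of an automorphic form. Two classical instances are
\begin{enumerate}[label=(\alph*)]
\item the additive divisor problem, where $\lambda(n)$ is the divisor function $d(n)$;
\item a case of the hyperbolic circle problem, where $\lambda(n)$ counts the representations of $n$ as a sum of two squares.
\end{enumerate}
Our subject is the cuspidal case. Fix a normalized Hecke eigenform
\[
 f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad e(z)=e^{2\pi iz},
\]
in the space of weight $k$ cusp forms for $\Gamma=\mathrm{SL}_2(\Z)$. Its coefficients are real. For an integer $h\ge1$ put
\[
 A_f(X,h)=\sum_{n\le X}\lambda_f(n)\lambda_f(n+h).
\]
Jutila \cite{Ju96} showed that $A_f(X,h)\ll X^{2/3+\e}$ for $h\le X^{2/3}$, and the true exponent is expected to be $1/2$. Nordentoft, Petridis and Risager \cite[Theorem 1.2]{NPR} reached this exponent in mean square. Their result is the case $h\le X^{1/2}$ of the following.

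\begin{thm}\label{main}
Let $\e>0$. Uniformly for $1\le h\le X$,
\[
 \left(\frac1X\int_X^{2X}\abs{A_f(x,h)}^2dx\right)^{1/2}\ll_{f,\e}h^{1/2}X^{1/2+\e}.
\]
\end{thm}

The counterpart for (a) is due to Fa\u{\i}ziev and to Ivi\'c and Motohashi, and that for (b) to Chamizo; see \cite[Section 1]{NPR} for references.

The proof in \cite{NPR} has four stages. It continues and bounds a Dirichlet series, derives a truncated explicit formula by contour shifts, reduces the mean square to counting large values at well-spaced points, and counts these with a spectral large sieve of Jutila \cite{Ju00}. Along the way it quotes estimates of Deligne \cite{De}, Good \cite{Go} and Kuznetsov \cite{Ku}. Earlier, Suvitie \cite[Theorem 1.4]{Su} had bounded a closely related mean square with an extra average over $h$. Keeping one shift in her result gives an estimate of the same strength for sums over intervals. Her proof uses Motohashi's spectral decomposition of smooth sums, a partition of the cut-off, duality, Sobolev's lemma, the spectral large sieve and bounds of Good's type.

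The proof given here replaces the Dirichlet series by a power series. This is the $h$th Fourier coefficient of $y^k\abs{f}^2$, continued to complex $y$, and Plancherel's formula relates it directly to the sharply cut sum. For $\abs{y}>1/(\pi h)$ we bound it trivially. For smaller $\abs{y}$ the Bessel functions in its spectral expansion can be replaced by their power series, and the mean square along each ray is estimated by opening the square.

Two bounds on spectral coefficients are needed, and we prove both. The only things quoted for Theorem \ref{main} are textbook facts: the spectral theory and Hecke theory of $\Gamma$, the identities for Maass raising operators, and classical formulas for the gamma and Bessel functions.

The method also gives more in the $h$-aspect. Write $H(\theta)$ for the assertion that the Hecke eigenvalues of every Hecke--Maass cusp form $u$ for $\Gamma$ satisfy $\abs{\lambda_u(n)}\le d(n)n^{\theta}$.

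\begin{thm}\label{shift}
Assume $H(\theta)$ with $0\le\theta\le1/2$, and let $\e>0$. Uniformly for $1\le h\le X$,
\[
 \left(\frac1X\int_X^{2X}\abs{A_f(x,h)}^2dx\right)^{1/2}\ll_{f,\e}\bigl(h^{\theta}X^{1/2}+h\bigr)X^{\e}.
\]
\end{thm}

Kim and Sarnak \cite{KS} proved $H(7/64)$, so for $h\le X^{1/2}$ the factor $h^{1/2}$ in Theorem \ref{main} can be lowered to $h^{7/64}$. Under the Ramanujan--Petersson conjecture it disappears. This refinement is the only place where we use Deligne's bound. The variance asymptotics of \cite[Theorem 1.3]{NPR} are a separate application of the Petersson formula and are not discussed here.

From now on $0<\e\le1/2$, and implied constants depend at most on $f$ and $\e$.

\section{Spectral expansion of the generating series}

Put $a(n)=\lambda_f(n)n^{(k-1)/2}$ and $F(z)=y^k\abs{f(z)}^2$, and define
\[
 S(w)=\sum_{n\ge1}a(n)a(n+h)e^{-2\pi(2n+h)w},\qquad \Re w>0.
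\]
Since $F$ is bounded,
\[
 \sum_{n\ge1}a(n)^2e^{-4\pi ny}=y^{-k}\int_0^1F(x+iy)\,dx\ll y^{-k}.
\]
Hence $S$ is holomorphic, and
\begin{equation}\label{trivial}
 S(w)\ll(\Re w)^{-k},\qquad \sum_{n\le N}\lambda_f(n)^2\ll N.
\end{equation}
The first bound follows by Cauchy--Schwarz, and the second by taking $y=1/N$ and summing dyadically.

We recall the spectral theory of $\Gamma\backslash\mathbb H$, with measure $y^{-2}dx\,dy$, from \cite{Iw}. Let $u$ run over an orthonormal basis of Hecke--Maass cusp forms together with the Eisenstein series $E(z,1/2+it)$, $t>0$. We write $\int\cdots du$ for the sum over the former plus $\frac1{2\pi}\int_0^\infty\cdots dt$ over the latter. The Laplace eigenvalue of $u$ is $1/4+t_u^2$ with $t_u>0$, because all cuspidal eigenvalues for $\Gamma$ exceed $1/4$ \cite[Chapter 11]{Iw}. The Fourier coefficients have the form
\[
 \int_0^1u(x+iy)e(-hx)\,dx=\rho_u\lambda_u(h)\sqrt y\,K_{it_u}(2\pi hy),\qquad\lambda_u(1)=1.
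\]
For $u=E(\cdot,1/2+it)$ we have $\abs{\lambda_u(h)}\le d(h)$ and $\rho_u=2/\xi(1+2it)$, where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For a cusp form, $\sqrt h\,\lambda_u(h)u(z)$ is by definition a sum of $\sum_{n\mid h}n\le h\,d(h)$ values of $u$. Choosing $z$ where $\abs{u}$ is largest proves $H(1/2)$.

Let $c_u=\inprod{F}{u}$. The function $F$ and its derivatives decay exponentially in the cusp. By the spectral theorem \cite[Theorems 4.7 and 7.3]{Iw}, $F$ is therefore a constant plus $\int c_u\,u\,du$, with absolute and locally uniform convergence. The $h$th Fourier coefficient of $F$ is $y^kS(y)$, so for real $w>0$
\begin{equation}\label{expansion}
 G(w):=w^{k-1/2}S(w)=\int c_u\rho_u\lambda_u(h)K_{it_u}(2\pi hw)\,du.
\end{equation}

\subsection{Bounds on the spectral coefficients}

\begin{lem}\label{fourier}
Uniformly for $T\ge0$,
\[
 \int_{\abs{t_u-T}\le1}\abs{\rho_u\Gamma(it_u)}^2du\ll1.
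\]
\end{lem}

\begin{proof}
The range $t_u\le1$ contributes $O(1)$. Indeed, it contains at most finitely many cusp forms, and $\Gamma(it)/\xi(1+2it)$ is bounded on $(0,1]$ because the poles at $t=0$ cancel and $\zeta(1+2it)\ne0$.

For the rest take $s=2+iT$ and consider the Poincar\'e series
\[
 U(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\Im\gamma z)^se(\gamma z).
\]
On the standard fundamental domain
\[
 \abs{U(z)}\le y^2e^{-2\pi y}+\sum_{c\ge1}\sum_{d\in\Z}\frac{y^2}{\abs{cz+d}^4}\ll1,
\]
so $\norm{U}_2\ll1$ uniformly in $T$. Unfolding and \cite[6.621.3]{GR} give
\begin{align*}
 \inprod{U}{u}&=\overline{\rho_u}\int_0^\infty y^{s-3/2}e^{-2\pi y}K_{it_u}(2\pi y)\,dy\\
 &=\overline{\rho_u}\,\frac{\sqrt\pi}{(4\pi)^{s-1/2}}\,
 \frac{\Gamma(s-\frac12+it_u)\Gamma(s-\frac12-it_u)}{\Gamma(s)}.
\end{align*}
If $t_u\ge1$ and $\abs{t_u-T}\le1$, then by Stirling's formula the last quotient has modulus $\asymp t_u^{-1/2}e^{-\pi t_u/2}\asymp\abs{\Gamma(it_u)}$. The lemma now follows from Bessel's inequality $\int\abs{\inprod{U}{u}}^2du\le\norm{U}_2^2$.
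\end{proof}

\begin{lem}\label{triple}
Uniformly for $\abs{\phi}<\pi/2$,
\[
 \int\abs{c_u}^2e^{2\abs{\phi}t_u}\,du\ll(\cos\phi)^{-2k}.
\]
\end{lem}

\begin{proof}
On automorphic functions of weight $\kappa$ consider the operators
\[
 R_\kappa=2iy\,\partial_z+\tfrac\kappa2,\qquad
 \Delta_\kappa=-y^2(\partial_x^2+\partial_y^2)+i\kappa y\,\partial_x.
\]
The first raises the weight by $2$ and obeys the product rule. Moreover \cite[Section 2.1]{Bu}
\[
 \Delta_{\kappa+2}R_\kappa=R_\kappa\Delta_\kappa,\qquad
 R_\kappa^*R_\kappa=\Delta_\kappa+\tfrac\kappa2\left(\tfrac\kappa2+1\right).
\]
Write $R^m$ for $m\ge1$ successive raisings. If $\psi$ has weight $\kappa$ and decays exponentially in the cusp with all its derivatives, induction gives
\begin{equation}\label{raise}
 \norm{R^m\psi}_2^2=\Bigl\langle\prod_{l=0}^{m-1}\Bigl(\Delta_\kappa+\left(\tfrac\kappa2+l\right)\left(\tfrac\kappa2+l+1\right)\Bigr)\psi,\psi\Bigr\rangle.
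\end{equation}

Let $g=y^{k/2}f$, so that $F=g\bar g$. As $f$ is holomorphic, we have $\Delta_kg=\frac k2(1-\frac k2)g$ and $R_{-k}\bar g=0$. Thus $R^mF=\bar g\,R^mg$, and so $\norm{R^mF}_2\le\norm{g}_\infty\norm{R^mg}_2$. Evaluating both sides by \eqref{raise}, with Parseval's identity on the left, we get
\[
 \int\abs{c_u}^2\prod_{l=0}^{m-1}\left(t_u^2+(l+\tfrac12)^2\right)du
 \le\norm{g}_\infty^2\norm{g}_2^2\prod_{l=0}^{m-1}(l+1)(l+k).
\]
Since $(l+1)(l+k)/(l+\frac12)^2=1+k/l+O(l^{-2})$ for $l\ge1$, it follows that
\[
 \int\abs{c_u}^2\prod_{l=0}^{m-1}\left(1+\frac{t_u^2}{(l+\frac12)^2}\right)du\ll m^k.
\]
The product over all $l\ge0$ equals $\cosh\pi t_u$. The factors with $l\ge m$ contribute at most $e^{t_u^2/m}$, because $\sum_{l\ge m}(l+\frac12)^{-2}\le1/m$. Taking $m=\lceil T^2\rceil$ for $T>0$, we obtain
\begin{equation}\label{good}
 \int_{t_u\le T}\abs{c_u}^2e^{\pi t_u}\,du\ll(1+T)^{2k}.
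\end{equation}
Finally put $\delta=\pi-2\abs{\phi}$, so that $2\cos\phi\le\delta\le\pi$. Multiply \eqref{good} by $\delta e^{-\delta T}$ and integrate over $T>0$. The left side becomes the integral in the lemma, and the right side is $O(\delta^{-2k})$.
\end{proof}

\begin{rem}
Neither estimate is new. The spectral approach and the series $U$ go back to Selberg \cite{Se}. Lemma \ref{fourier} is a familiar consequence of Kuznetsov's formula, and the use of $\norm{U}_2$ in its place is standard; compare \cite{GS}. Inequality \eqref{good} is Good's theorem \cite{Go}. The idea of estimating a product of automorphic forms by a sup norm times an $L^2$-norm, and then using positivity of its spectral expansion, comes from work of Sarnak \cite{Sa} and of Bernstein and Reznikov \cite{BR}, which also rests on continuation to complex variables. Identities for products of raised forms underlie the conformal bootstrap of \cite{KMP}, from which a bound like \eqref{good} is derived in \cite[Proposition 1.2]{AB}.
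\end{rem}

\subsection{The mean square along a ray}

Put $r_0=1/(\pi h)$.

\begin{prop}\label{ray}
Assume $H(\theta)$. Uniformly for $h\ge1$ and $\abs{\phi}<\pi/2$,
\[
 \int_0^{r_0}\abs{G(re^{i\phi})}^2r^{\e}\,\frac{dr}{r}\ll h^{2\theta}(\cos\phi)^{-2k}.
\]
\end{prop}

\begin{proof}
For $t>0$ and $\Re\eta>0$ the defining series of the $K$-Bessel function \cite[8.445, 8.485]{GR} reads
\begin{equation}\label{bessel}
 K_{it}(2\eta)=\frac12\sum_{\pm}\sum_{l\ge0}\frac{\Gamma(\mp it)}{l!\,(1\pm it)_l}\,\eta^{2l\pm it},
\end{equation}
where $(s)_l=s(s+1)\cdots(s+l-1)$. Since $\abs{(1\pm it)_l}\ge1$, the right side is majorized termwise by $\abs{\Gamma(it)}\exp(t\abs{\arg\eta}+\abs{\eta}^2)$. For $\abs{\phi}<\phi'<\pi/2$, Cauchy--Schwarz and the two lemmas give
\begin{multline*}
 \left(\int\abs{c_u\rho_u\Gamma(it_u)}e^{\abs{\phi}t_u}du\right)^2\\
 \le\int\abs{c_u}^2e^{2\phi't_u}du\int\abs{\rho_u\Gamma(it_u)}^2e^{-2(\phi'-\abs{\phi})t_u}du<\infty.
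\end{multline*}
Hence \eqref{expansion} holds for all $\Re w>0$ by analytic continuation, and we may insert \eqref{bessel} and integrate termwise.

Write $r=r_0e^{-v}$ with $v\ge0$, so that $\eta=e^{-v+i\phi}$ and $\abs{\eta}\le1$. We find
\begin{equation}\label{series}
 \abs{G(re^{i\phi})}\le\sum_{\pm}\sum_{l\ge0}\frac1{l!}\abs{\int\alpha_u\beta_ue^{\mp it_uv}\,du},
\end{equation}
where, suppressing the dependence on $l$ and the sign,
\[
 \alpha_u=\frac{c_u\lambda_u(h)e^{\mp\phi t_u}}{(1\pm it_u)_l},\qquad
 \beta_u=\rho_u\Gamma(\mp it_u).
\]
Now open the square and use $2\abs{\alpha_u\beta_u\alpha_{u'}\beta_{u'}}\le\abs{\alpha_u\beta_{u'}}^2+\abs{\alpha_{u'}\beta_u}^2$. This gives
\begin{equation}\label{meanvalue}
 \int_\R\abs{\int\alpha_u\beta_ue^{\mp it_uv}du}^2e^{-\e\abs{v}}dv
 \le\int\abs{\alpha_u}^2\int\frac{2\e\abs{\beta_{u'}}^2\,du'}{\e^2+(t_u-t_{u'})^2}\,du.
\end{equation}
The inner integral on the right is $O(1)$, by Lemma \ref{fourier} applied on unit intervals. By Lemma \ref{triple}, the right side is then $O(d(h)^2h^{2\theta}(\cos\phi)^{-2k})$, uniformly in $l$. The measure $r^{\e}dr/r$ corresponds to $r_0^{\e}e^{-\e v}dv$, and $r_0^{\e}d(h)^2\ll1$. So Minkowski's inequality applied to \eqref{series} completes the proof.
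\end{proof}

\begin{rem}
Inequality \eqref{meanvalue} is a variant of the classical mean value estimates for exponential sums; see Gallagher \cite{Ga}. For the use of such estimates in hyperbolic lattice counting see Cherubini \cite{Ch}.
\end{rem}

\section{Mean square bounds for the sharp sums}

Let $B(x)=\sum_{n\le x}a(n)a(n+h)$. Termwise integration shows that
\[
 \int_0^\infty B(x)e^{-2\pi(2x+h)w}\,dx=\frac{S(w)}{4\pi w},\qquad w=\sigma+i\tau,\quad\sigma>0.
\]
By Plancherel's formula,
\begin{equation}\label{plancherel}
 8\pi^2\int_0^\infty B(x)^2e^{-4\pi(2x+h)\sigma}dx=\int_\R\abs{\frac{S(w)}{w}}^2d\tau=I_0(\sigma)+I_1(\sigma),
\end{equation}
where $I_0$ is the part of the last integral with $\abs{w}\le r_0$ and $I_1$ is the rest.

\subsection{Proof of Theorem \ref{main}}

Assume $H(\theta)$. Passing to polar coordinates and using Proposition \ref{ray}, we have
\begin{align*}
 \int_0^\infty I_0(\sigma)\sigma^{2k-1+\e}d\sigma
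 &=\int_{-\pi/2}^{\pi/2}(\cos\phi)^{2k-1+\e}\int_0^{r_0}\abs{G(re^{i\phi})}^2r^{\e}\,\frac{dr}{r}\,d\phi\\
 &\ll h^{2\theta}\int_{-\pi/2}^{\pi/2}(\cos\phi)^{-1+\e}d\phi\ll h^{2\theta}.
\end{align*}
Given $Y\ge h$, we can therefore choose $\sigma\in[1/Y,2/Y]$ with $I_0(\sigma)\ll h^{2\theta}Y^{2k+\e}$. For this $\sigma$ the exponential in \eqref{plancherel} is $\gg1$ on $[0,Y]$, whence
\begin{equation}\label{almost}
 \int_0^YB(x)^2dx\ll h^{2\theta}Y^{2k+\e}+I_1(\sigma).
\end{equation}
The trivial bound \eqref{trivial} gives
\begin{equation}\label{tail}
 I_1(\sigma)\le\int_\R\frac{\abs{S(\sigma+i\tau)}^2}{\max(r_0,\abs{\tau})^2}\,d\tau\ll hY^{2k}.
\end{equation}
Since $H(1/2)$ holds, we conclude that
\begin{equation}\label{M}
 M^2:=\sup_{h\le Y\le2X}Y^{1-2k}\int_0^YB(x)^2dx\ll hX^{1+\e}.
\end{equation}

It remains to pass from $B$ to $A_f$. Let $p(x)=(x(x+h))^{-(k-1)/2}$. This function is decreasing, with $p(x)\le x^{1-k}$ and $p'(x)\ll x^{-k}$. For $h\le X\le x\le2X$, partial summation gives
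\begin{multline*}
 A_f(x,h)=\sum_{n\le h}\lambda_f(n)\lambda_f(n+h)\left(1-\frac{p(h)}{p(n)}\right)\\
 +p(x)B(x)-\int_h^xB(v)p'(v)\,dv.
\end{multline*}
The first term is $O(h)$ by Cauchy--Schwarz and \eqref{trivial}. The second has mean square $O(M^2)$ over $[X,2X]$. The third is $O(M\log2X)$, since by Cauchy--Schwarz $\int_{Y/2}^Y\abs{B(v)}v^{-k}dv\ll M$ for $h\le Y\le2X$. Thus
\begin{equation}\label{final}
 \left(\frac1X\int_X^{2X}\abs{A_f(x,h)}^2dx\right)^{1/2}\ll h+M\log2X.
\end{equation}
As $h\le(hX)^{1/2}$, the theorem follows from \eqref{M}. \qed

\subsection{Proof of Theorem \ref{shift}}

Only the last step of \eqref{tail} changes. Deligne's bound $\abs{\lambda_f(n)}\le d(n)$ \cite{De} implies $a(n)^2a(n+h)^2\ll(2n+h)^{2k-2+\e}$. The function $S(\sigma+i\tau)$ has period $1$ in $\tau$, so by Parseval's identity
\begin{align*}
 I_1(\sigma)&\ll h^2\int_0^1\abs{S(\sigma+i\tau)}^2d\tau\\
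 &=h^2\sum_{n\ge1}a(n)^2a(n+h)^2e^{-4\pi(2n+h)\sigma}\ll h^2Y^{2k-1+\e}.
\end{align*}
Now \eqref{almost} gives $M^2\ll(h^{2\theta}X+h^2)X^{\e}$, and \eqref{final} completes the proof. \qed

\end{document}
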